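\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\tr}{\mathrm{tr}\,}
\begin{document}
\begin{center}
{\LARGE\bf COLOUR-OCTET QUARKONIUM PRODUCTION VIA COLOUR-SINGLET
AMPLITUDES: AN EXACT RELATION}\\[6mm]
Claude. Autonomous unpublished manuscript
\end{center}
\vspace{6mm}

\begin{abstract}
We show that the tree amplitude for producing a colour-octet heavy-quark
pair with any number of gluons is fixed by the colour-singlet amplitudes
of the same process. The relation is linear and independent of all spins,
and it is exact in the transverse momentum $p_T$, the pair mass $M$ and
the relative velocity $v$. At generic fixed angles it implies that the
octet amplitude exceeds the singlet ones by at most a factor of order
$p_T^2/M^2$, and that only the colour structure of a fragmenting gluon
can be enhanced. Explicit formulae are given for all partial waves in
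$gg\to Q\bar Q g$, and for the ${}^3S_1$ state in $gg\to Q\bar Q gg$.
\end{abstract}
\vskip 30pt

Early calculations of quarkonium hadroproduction required the heavy-quark
pair to be created in a colour-singlet state \cite{csm}. The Tevatron data
forced two additions to this description: gluon fragmentation \cite{bryu},
and the colour-octet channels of non-relativistic QCD (NRQCD)
\cite{bbl,brfl}. In the resulting picture, reviewed by Sridhar
\cite{sridhar}, the yield at large $p_T$ comes mainly from gluons which
turn into octet ${}^3S_1$ pairs. At lowest order this channel gains a
factor $p_T^4/M^4$ over the singlet one. Away from the asymptotic region
the full fusion amplitudes are needed, and these were computed channel by
channel in Refs.~\cite{cho,pcgmm}.

The picture has since been refined considerably. Fusion cross-sections
are known at next-to-leading order \cite{nlo}, and fragmentation of the
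heavy-quark pair has been included at the first subleading power of
$M^2/p_T^2$ \cite{nlp}. The octet ${}^3S_1$ fragmentation function has
been computed at next-to-next-to-leading order away from the endpoint
\cite{fjs}. Threshold double logarithms have been resummed \cite{ckl},
and corrections in $v$ have been studied in several channels \cite{rel}.
In all this work the singlet and octet short-distance coefficients are
separate quantities, obtained by separate projections of the Feynman
diagrams. We know of exact relations between them in only two cases.
With two gluons, the amplitude is a kinematic and colour factor times the
abelian amplitude \cite{ghl}. With three gluons, the $S$-wave
cross-sections at $v=0$ \cite{csm,cho,pcgmm} are seen, once computed, to
have simple ratios. We prove here that these are the first cases of an
identity which holds for every number of gluons, every partial wave and
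every order in $v$.

Consider the tree amplitude for $n\ge2$ on-shell gluons and a heavy-quark
pair. The gluon momenta $k_i$ are all counted as incoming, so that an
emitted gluon has negative energy. The quark and antiquark have mass $m$
and outgoing momenta $p=P/2+q$ and $\bar p=P/2-q$. For a subset $I$ of
$[n]=\{1,\ldots,n\}$ we write $k_I=\sum_{i\in I}k_i$ and
\begin{equation}
s_I=k_I^2,\qquad s_{ij}=2k_i\cdot k_j,\qquad
d_i(I)=\sum_{j\in I}s_{ij},\qquad y_i=2k_i\cdot q .
\end{equation}
Then $s_{[n]}=P^2=M^2$ and $\sum_iy_i=0$. For fixed spins, the $SU(N)$
amplitude is the colour matrix
\begin{equation}
{\cal A}=\sum_w A(w)\,X_w,\qquad X_w=X_{w_1}\cdots X_{w_n},
\end{equation}
where $w$ runs over the $n!$ orderings and $X_i$ stands for the generator
$T^{a_i}$. We treat the $X_i$ as free non-commuting symbols. The octet
amplitude is the traceless part of ${\cal A}$. The singlet amplitude is
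proportional to $\tr{\cal A}$, in which the coefficient of each distinct
trace $\tr X_w$ is
\begin{equation}
S(w)=\sum_{w'\ {\rm a\ cyclic\ rotation\ of}\ w}A(w').
\end{equation}
These $(n-1)!$ cyclic sums are the partial amplitudes of the
colour-singlet model. We denote by $\|S\|$ the largest $|S(w)|$, and use
the same notation for the largest coefficient of a combination of the
$X_w$. Our results are the following.

\medskip\noindent
(A) {\it For every $n\ge2$ there is a kernel $K$ such that
\begin{equation}
A(w)=\sum_{w'}K(w,w')\,S(w').
\label{main}
\end{equation}
It is a polynomial of degree at most $n-1$ in the $y_i$, with coefficients
rational in the $s_{ij}$, and it depends on nothing else. The relation
holds wherever the $s_I$ with $|I|\ge2$ and certain determinants
$\Delta_r(s_{ij})$, given in Eq.~(\ref{delta}), are non-zero. This
includes every point with all $s_{ij}>0$, which is the annihilation
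region, and almost every point of the production region.}

\medskip\noindent
(B) {\it Let $n\ge3$, and let $F_1$ be the component of ${\cal A}$,
defined in Eq.~(\ref{pbw}), which is a sum of nested commutators of all
the $X_i$. Almost every real configuration of gluon momenta with $P^2=0$
has a neighbourhood in which
\begin{equation}
\|{\cal A}-F_1\|\le C\,\|S\|,\qquad
\|F_1\|\le C\,\frac{p_T^2}{M^2}\,\|S\| ,
\label{bound}
\end{equation}
with $C$ independent of $m$, $q$ and all spins.}

\medskip\noindent
Eq.~(\ref{bound}) is unchanged by an overall rescaling of momenta and
masses, so it describes the limit $p_T\gg M$ at fixed angles and energy
fractions. Nested commutators are the colour factors of a pure-gluon tree
in which the pair takes the place of one gluon. Thus (B) is a pointwise
form of the fragmentation picture, valid at all multiplicities. It is also
a lower bound on the singlet amplitudes, which power counting of diagrams
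does not provide.

The only dynamical input is the fundamental Bern-Carrasco-Johansson (BCJ)
relation \cite{bcj}. For massive quarks it was conjectured by Johansson
and Ochirov \cite{jo} and proved by de la Cruz, Kniss and Weinzierl
\cite{ckw}. In our conventions, Eq.~(6) of Ref.~\cite{ckw} states that for
each gluon $i$ and each ordering $w$ of the other gluons,
\begin{equation}
\sum_{\rho\tau=w}2k_i\cdot(k_\tau-\bar p)\,A(\rho\, i\,\tau)=0 .
\end{equation}
The sum is over the ways of cutting $w$ into a left part $\rho$ and a
right part $\tau$, either of which may be empty. Substituting
$\bar p=P/2-q$, we can write this as $R_i{\cal A}=0$, where $R_i$ is the
linear map
\begin{equation}
R_i(X_\rho X_iX_\tau)=
\Big[y_i+\tfrac12d_i(\tau)-\tfrac12d_i(\rho)\Big]X_\rho X_\tau .
\label{R}
\end{equation}
It is known that these relations reduce the $n!$ orderings to $(n-1)!$
chosen ones \cite{jo}. The singlet amplitudes are not single orderings,
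however, and counting does not show that they can serve instead. We have
to prove that no solution of the BCJ relations is lost on taking the
trace, and to control the inverse.

We begin by choosing a suitable colour basis. Let $L_I$ be the span of the
nested commutators containing each $X_i$, $i\in I$, exactly once. For a
single index it is spanned by $X_i$. Write $Y_1\circ\cdots\circ Y_r$ for
the product of $r$ such commutators averaged over its $r!$ orderings, and
let $V_I^r$ be the span of these products when the index sets of the
factors form a partition of $I$. We use the Poincar\'e-Birkhoff-Witt
theorem \cite{reut} in the following form. The span of all orderings of
$I$ is the direct sum of the $V_I^r$. Each $V_I^r$ is the direct sum, over
partitions of $I$ into $r$ sets $J_a$, of copies of
$L_{J_1}\otimes\cdots\otimes L_{J_r}$. An unsymmetrised product of $r$
commutators lies in $V_I^1+\cdots+V_I^r$. We omit the label $I$ when
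$I=[n]$, and decompose
\begin{equation}
{\cal A}=\sum_{r=1}^nF_r,\qquad
\frac1n\sum_wS(w)X_w=\sum_{r=1}^nE_r,\qquad F_r,E_r\in V^r .
\label{pbw}
\end{equation}
The $E_r$ are known from the singlet amplitudes, and the $F_r$ are to be
found.

The two expressions in Eq.~(\ref{pbw}) have the same cyclic sums. An
expression has vanishing cyclic sums exactly when it is a combination of
terms $X_iX_\tau-X_\tau X_i=\ad_iX_\tau$. By the Leibniz rule,
$\ad_i=[X_i,\cdot\,]$ preserves $r$. Hence
\begin{equation}
F_r-E_r\in{\cal C}^r,\qquad
{\cal C}^r=\sum_i\ad_i\,V^r_{[n]\setminus i}.
\label{trace}
\end{equation}

In this basis $R_i$ is triangular. To see this, consider a product of $r$
nested commutators. If $X_i$ is not a factor by itself, it occurs in an
innermost bracket $\pm[X_i,Y]$. On expanding all the other brackets we get
terms $X_\rho[X_i,X_\lambda]X_\tau$, where $\lambda$ is an ordering of the
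indices in $Y$. Eq.~(\ref{R}) sends each of these to
$d_i(\lambda)X_\rho X_\lambda X_\tau$. So $R_i$ just makes the replacement
\begin{equation}
[X_i,Y]\ \longrightarrow\ d_i(Y)\,Y ,
\label{rule}
\end{equation}
where $d_i(Y)$ refers to the index set of $Y$. If $X_i$ is a factor by
itself, $R_i$ gives products of the other $r-1$ factors, and therefore
lowers $r$. For example,
\begin{align}
R_i(X_i\circ Y)&=y_iY,\nonumber\\
R_i(X_i\circ Y\circ Y')&=y_i\,Y\circ Y'
+\tfrac1{12}\big[d_i(Y')-d_i(Y)\big][Y,Y'] .
\label{low}
\end{align}
Let $\delta_i:V^r_I\to V^r_{I\setminus i}$ be the part of $R_i$ which
preserves $r$. It acts by Eq.~(\ref{rule}), it gives zero when $X_i$ is a
separate factor, and it does not depend on $q$. The component of
$R_i{\cal A}=0$ with $r$ factors now reads
\begin{equation}
\delta_iF_r=G_{i,r},\qquad
G_{i,r}=-\big[R_i(F_{r+1}+\cdots+F_n)\big]_r .
\label{rec}
\end{equation}

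To solve Eqs.~(\ref{trace}) and (\ref{rec}) together, we introduce a
bilinear form which converts $\delta_i$ into $\ad_i$. A nested commutator
corresponds, up to sign, to a rooted binary tree with labelled leaves.
Likewise a forest $f$ of $r$ such trees, with leaves $I$, defines a
symmetrised product $c_f\in V_I^r$ up to sign. Let $D_f$ be the product of
$s_J$ over the brackets in $c_f$, where $J$ is the set of indices inside
the bracket. For linear functionals $\phi,\phi'$ on $V^r_I$ define
\begin{equation}
B^r_I(\phi)=\sum_f\frac{\phi(c_f)}{D_f}\,c_f ,\qquad
B^r_I(\phi,\phi')=\sum_f\frac{\phi(c_f)\,\phi'(c_f)}{D_f}.
\label{B}
\end{equation}
We assume that all the $s_J$ which occur are non-zero. The property we
need is, for $|I|\ge2$,
\begin{equation}
\delta_i\,B^r_I(\phi)=B^r_{I\setminus i}(\phi\,\ad_i),
\label{adj}
\end{equation}
where $\phi\,\ad_i$ is the functional
$Y\mapsto\phi([X_i,Y])$.\footnote{For $r=1$, $B^1_I$ is the Berends-Giele
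current of the biadjoint scalar theory \cite{mafra,fmm}, and
Eq.~(\ref{adj}) is its off-shell BCJ relation \cite{dff,fmm}. Its inverse
is the momentum kernel, which has been interpreted as a Shapovalov form
\cite{fw}. That case is not new, and we include its proof for
completeness. What we add is the use of forests and their restriction to
the singlet sector.}

Take first $r=1$, and put $b_I=\sum_fc_f\otimes c_f/D_f$. Define
$[Y\otimes Y',Z\otimes Z']=[Y,Z]\otimes[Y',Z']$, which is a symmetric
operation. Cutting each tree at its root gives
$s_Ib_I=\sum[b_J,b_{J'}]$, summed over unordered splittings of $I$ into
two non-empty sets. Let $I'=I\setminus i$ and $a=1\otimes\ad_i$. We must
show that $(\delta_i\otimes1)b_I=a\,b_{I'}$. Apply Eq.~(\ref{rule}) to the
splitting $\{i\},I'$, and induction on $|I|$ to the others. This gives
\begin{align}
s_I(\delta_i\otimes1)b_I
&=d_i(I')\,a\,b_{I'}+\sum_{(J,J')}[a\,b_J,b_{J'}]\nonumber\\
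&=\big[d_i(I')+s_{I'}\big]\,a\,b_{I'}=s_I\,a\,b_{I'} .
\end{align}
Here $(J,J')$ runs over ordered splittings of $I'$, and the second step is
the Leibniz rule for $a$. When $|I|=2$ the sum is empty and $s_{I'}=0$,
which starts the induction. For general $r$, $\delta_i$ acts only on the
tree containing $i$, and gives zero if that tree is a single leaf. Apply
the case $r=1$ to this tree. The sum over the part of the partition to
which $i$ is added is then the Leibniz rule for $\ad_i$ on a symmetrised
product. This proves Eq.~(\ref{adj}).

It follows that every $B_I^r$ is invertible. Indeed, if $B^1_I(\phi)=0$
with $|I|\ge2$, then Eq.~(\ref{adj}) and induction give $\phi\,\ad_i=0$
for all $i$. The Jacobi identity implies
$L_I=\sum_i\ad_iL_{I\setminus i}$, so $\phi=0$. For larger $r$, $B^r_I$ is
a direct sum of tensor products of the $B^1_J$.

We can now construct the kernel. Let $Z^r$ be the space of functionals on
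$V^r$ which vanish on ${\cal C}^r$. Choose a real basis $\zeta_\alpha$ of
$Z^r$, independent of the momenta, and set
\begin{equation}
\Delta_r=\det B^r(\zeta_\alpha,\zeta_\beta).
\label{delta}
\end{equation}
Since ${\cal C}^1=V^1$, we have $Z^1=0$ and put $\Delta_1=1$. Also,
$\Delta_n$ is a non-zero constant. We work downwards from $r=n$. Suppose
that $F_{r+1},\ldots,F_n$ are known, and write $F_r=B^r(\phi)$. By
Eqs.~(\ref{rec}) and (\ref{adj}),
\begin{equation}
\phi\,\ad_i=\big(B^r_{[n]\setminus i}\big)^{-1}G_{i,r}.
\label{step1}
\end{equation}
This gives $\phi$ on a fixed basis of ${\cal C}^r$ made of elements
$\ad_iY$. Let $\phi_0$ equal $\phi$ on ${\cal C}^r$ and vanish on a fixed
complement. Then $\phi=\phi_0+\sum_\beta t_\beta\zeta_\beta$. Applying
$\zeta_\alpha$ to Eq.~(\ref{trace}) gives
\begin{equation}
\sum_\beta B^r(\zeta_\alpha,\zeta_\beta)\,t_\beta
=\zeta_\alpha(E_r)-B^r(\zeta_\alpha,\phi_0).
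\label{step2}
\end{equation}
If $\Delta_r\neq0$ this determines $F_r$. Each step is linear and makes no
reference to spins or to $m$. The $y_i$ enter only through $R_i$ in
$G_{i,r}$, and there with degree one. By induction, the coefficients which
express $F_r$ through the $S(w)$ have degree at most $n-r$ in the $y_i$.
Summing over $r$ gives Eq.~(\ref{main}).

It remains to show that the $\Delta_r$ do not vanish. If all $s_{ij}>0$,
then all $D_f>0$. Since the $c_f$ span $V^r$, the form in Eq.~(\ref{B}) is
positive definite, and so $\Delta_r>0$. In general, write
$k_i=\omega_i(1,\hat{\bf n}_i)$ with distinct unit vectors
$\hat{\bf n}_i$. Each $\Delta_r$, and each $s_I$ with $|I|\ge2$, is a
rational function of the $\omega_i$ which is positive when all
$\omega_i>0$. It is therefore not identically zero. Its zeros and poles
form a set of measure zero for every choice of the signs of the
$\omega_i$, including the choice which describes production. This proves
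(A).

For (B) we need the same conclusion on the surface $P^2=0$, where
positivity is not available. Note first that the denominator
$s_{[n]}=M^2$ does not occur in $B^r$ for $r\ge2$, or in any
$B^r_{[n]\setminus i}$. Put $I'=\{2,\ldots,n\}$ and
$\nu=(1,\hat{\bf n}_1)$. Up to a set of measure zero, the surface is
parametrised by $\nu$ and $k_2,\ldots,k_n$, with
\begin{equation}
k_1=-\frac{s_{I'}}{2\nu\cdot k_{I'}}\,\nu .
\end{equation}
The parameter space is connected if the $\omega_j$ range over all real
values, and the $s_{ij}$ are ratios of analytic functions on it. So it is
enough to find one point where the $\Delta_r$ and the $s_I$ with
$2\le|I|<n$ are finite and non-zero.

Fix a direction $\nu_0$. Choose numbers $x_j=\nu_0\cdot k_j$, $j\in I'$,
whose total is zero but whose sum over any non-empty proper subset is not.
This is possible for $n\ge3$. In light-cone variables
$s_{jl}=x_jx_l|{\bf z}_j-{\bf z}_l|^2$, where the transverse vectors
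${\bf z}_j={\bf k}_{j\perp}/x_j$ are free. For generic ${\bf z}_j$, all
$s_J$ with $J\subseteq I'$ and $|J|\ge2$ are non-zero. Now let
$\nu\to\nu_0$ with $\nu\cdot k_{I'}\ne0$. Then $|s_{J\cup1}|\to\infty$ for
every non-empty proper subset $J$ of $I'$. For $r\ge2$, the only forests
which survive in Eq.~(\ref{B}) are those where $X_1$ is a separate factor.
Hence
\begin{equation}
B^r(\zeta,\zeta')\ \longrightarrow\
B^{r-1}_{I'}(\tilde\zeta,\tilde\zeta'),\qquad
\tilde\zeta(W)=\zeta(X_1\circ W),
\label{lim}
\end{equation}
where $X_1\circ W$ means that $X_1$ is symmetrised together with the
factors of $W$.

The map $\zeta\mapsto\tilde\zeta$ is injective on $Z^r$. To see this,
suppose that the factor containing $X_1$ is $[Y,Y']$, with $X_1$ in $Y'$,
and use
\begin{equation}
[Y,Y']\circ W=[Y,\,Y'\circ W]-Y'\circ[Y,W].
\end{equation}
The first term on the right belongs to $V^r$ and has no cyclic sums, so it
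lies in ${\cal C}^r$. Repeating this step reduces any element of $V^r$,
modulo ${\cal C}^r$, to the form $X_1\circ W$, which proves injectivity.
The dimensions of the $Z^r$, $2\le r\le n$, add up to the number $(n-1)!$
of cyclic orderings. Those of the $V^{r-1}_{I'}$ also add up to $(n-1)!$.
Each of the maps is therefore bijective. Since $B^{r-1}_{I'}$ is
invertible, Eq.~(\ref{lim}) shows that $\Delta_r$ has a non-zero limit.
Any $\nu$ close enough to $\nu_0$ gives the required point.

Thus, near almost every configuration with $P^2=0$, the coefficients in
the steps $r=n,\ldots,2$ are bounded functions of the $s_{ij}$. The $y_i$
are bounded too, because $k_i\cdot p$ and $k_i\cdot\bar p$ have the same
sign and so $|y_i|\le|k_i\cdot P|$. This gives the first inequality in
Eq.~(\ref{bound}). In the last step, $\phi$ is given by Eq.~(\ref{step1})
alone and is bounded by a constant times $\|S\|$. Every denominator in
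$F_1=B^1(\phi)$ contains $M^2$ exactly once. This gives the second
inequality and completes the proof of (B).

We now list some consequences of these results, including the explicit
form of the kernel for the processes of most practical interest.
\begin{enumerate}
\item
For $gg\to Q\bar Qg$ the relation can be written out for all spins and all
$q$. Put $(s_1,s_2,s_3)=(s_{23},s_{31},s_{12})$, which are the Mandelstam
variables $s,t,u$ in some order, and ${\cal P}=st+tu+us$. Write
$S(123)=S_d+S_f$ and $S(321)=S_d-S_f$, so that $S_d$ and $S_f$ multiply
$d^{abc}$ and $f^{abc}$. Then
\begin{equation}
{\cal A}=2S_d\,X_1\circ X_2\circ X_3+\sum_{\rm cyc}\Big(
\beta_1\,X_1\circ[X_2,X_3]+\gamma_1\,[X_1,[X_2,X_3]]\Big),
\end{equation}
with $\sum\beta_i=S_f$. By the Jacobi identity a common shift of the
$\gamma_i$ has no effect, so we may take $\sum s_i\gamma_i=0$. With
Eqs.~(\ref{rule}) and (\ref{low}), the condition $R_1{\cal A}=0$ becomes
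\begin{equation}
s_2\beta_2-s_3\beta_3=2y_1S_d,\qquad
M^2\gamma_1=\tfrac16(s_3-s_2)S_d-y_1\beta_1 .
\end{equation}
Define $e_1$ and $o_1$ by $A(312)=e_1+o_1$ and $A(213)=e_1-o_1$. Expanding
the commutators gives $e_1=S_d/3+\gamma_3-\gamma_2$ and
$o_1=(\beta_2+\beta_3)/2$. The solution is
\begin{gather}
\beta_1=\frac{s_2s_3S_f+2(s_3y_3-s_2y_2)S_d}{\cal P},\nonumber\\
e_1=\frac{\frac12(s_2+s_3)S_d+y_2\beta_2-y_3\beta_3}{M^2},\qquad
o_1=\frac{S_f-\beta_1}{2},
\label{three}
\end{gather}
together with its cyclic permutations. In production $-s<t,u<0$, so
${\cal P}<0$ and there are no exceptional points.

\item
The rates follow by summing over colours. Take $\tr T^aT^b=\delta^{ab}$
and work in units of $(N^2-1)/N^2$. The colour sum of
$\tr(X_wX_{w'}^\dagger)$ is $(N^2-1)^2$ for $w'=w$, $1-N^2$ for an
exchange of neighbours, $1$ for a non-trivial rotation, and $N^2+1$ for
the reversal. Its singlet part is $N^2-2$ for equal cyclic orders and $-2$
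for opposite ones. For $N=3$ the octet and singlet squared amplitudes are
therefore in the ratio
\begin{equation}
\frac{W_8}{W_1}=
\frac{81\sum|e_i|^2-12|S_d|^2+45\sum|o_i|^2}{5|S_d|^2+9|S_f|^2},
\label{ratio}
\end{equation}
for any spin state and any $q$. The known $S$-wave results serve as a
check. At $q=0$, charge conjugation gives $S_f=0$ for ${}^3S_1$ and
$S_d=0$ for ${}^1S_0$, and Eq.~(\ref{ratio}) reduces to
\begin{equation}
\frac{W_8}{W_1}\Big|_{{}^3S_1}=\frac{3(19M^4-27{\cal P})}{10M^4},\qquad
\frac{W_8}{W_1}\Big|_{{}^1S_0}=
\frac52\Big(1-\frac{M^2stu}{{\cal P}^2}\Big).
\label{swave}
\end{equation}
After multiplication by the factor $2N/(N^2-1)=3/4$ from the normalisation
of the NRQCD matrix elements, these are the ratios of the cross-sections
in Refs.~\cite{csm,cho,pcgmm}. The first also shows that the power of
$p_T/M$ in (B) cannot be lowered.

The fragmentation probability itself follows from the singlet
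cross-section. At large $p_T$ the latter is \cite{csm}
\begin{equation}
\frac{d\sigma_1}{dt}=
\frac{20\pi^2\alpha_s^3M\langle{\cal O}_1\rangle}{81s^2}\,
\frac{{\cal P}^2}{(stu)^2}.
\end{equation}
Eq.~(\ref{swave}), with $M=2m$, converts it into
\begin{equation}
\frac{d\sigma_8}{dt}=
\frac{9\pi\alpha_s^2}{2s^2}\frac{(-{\cal P})^3}{(stu)^2}\times
\frac{\pi\alpha_s\langle{\cal O}_8\rangle}{24m^3}.
\end{equation}
This is the $gg\to gg$ cross-section times the octet fragmentation
probability of Ref.~\cite{brfl}.

\item
Since $K$ is a spin-independent polynomial in $q$, it preserves the total
spin of the pair and changes the orbital angular momentum by at most
$n-1$. This holds to all orders in $v$. At leading order, wave $L'$ starts
at $v^{L'}$, and changing it by $j$ units costs at least $v^j$. The
leading octet amplitude in wave $L$ is therefore fixed by the leading
singlet amplitudes with $L-n+1\le L'\le L$. For any number of gluons, the
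octet ${}^3S_1$ and ${}^1S_0$ amplitudes follow from the singlet $J/\psi$
and $\eta_c$ amplitudes respectively, and the octet ${}^3P_J$ amplitudes
follow from those of the $\chi_{cJ}$ and the $J/\psi$. For example, for a
spin triplet the terms linear in $q$ in Eq.~(\ref{three}) are $e_i=0$ and
\begin{equation}
o_1=\frac{s_1(s_2+s_3)\,S_f({}^3P)+2(s_2y_2-s_3y_3)\,S_d({}^3S_1)}
{2{\cal P}}.
\end{equation}

\item
The process $gg\to Q\bar Q[{}^3S_1]gg$ gives the gluonic real-emission
correction at next-to-leading order. Reversing an ordering multiplies
$V^r$ by $(-1)^{n-r}$. By charge conjugation it multiplies the ${}^3S_1$
amplitude at $q=0$ by $(-1)^{n-1}$. Hence ${\cal A}=F_3+F_1$. With
$\{i,j,k,l\}=\{1,2,3,4\}$ and $\beta_{ji}=-\beta_{ij}$, write
\begin{equation}
F_3=\sum_{i<j}\beta_{ij}\,[X_i,X_j]\circ X_k\circ X_l .
\end{equation}
The cyclic sums are
$S(ijkl)=\frac12(\beta_{ij}+\beta_{jk}+\beta_{kl}+\beta_{li})$, of which
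three are independent. Put $\sigma_{ij}=\frac12[S(ijkl)+S(ijlk)]$ and
$\theta_i=\frac14\sum_j\beta_{ij}$. Substitution gives the first of the
equations
\begin{equation}
\beta_{ij}=\sigma_{ij}+\theta_i-\theta_j,\qquad
\sum_{j\ne i}s_{ij}\beta_{ij}=0 ,
\label{kirch}
\end{equation}
and the second is $\delta_iF_3=0$. These are Kirchhoff's equations for a
four-node network with conductances $s_{ij}$, driven by the singlet
amplitudes. They fix the three differences of the $\theta_i$, and hence
the $\beta_{ij}$. By the matrix-tree theorem their determinant is the sum
of $\prod s_{ij}$ over the sixteen spanning trees.

Next, Eq.~(\ref{low}) gives
\begin{equation}
G_i\equiv G_{i,1}=\frac1{12}\sum_{l\ne i}
\beta_{jk}(s_{ij}+s_{ik}-s_{il})\,[[X_j,X_k],X_l],
\end{equation}
with one term for each $l$. Sorting the trees in $F_1=B^1(\phi)$ by their
splitting at the root, and using Eq.~(\ref{adj}), we find
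\begin{equation}
M^2F_1=\sum_i[X_i,G_i]+\sum_{ij|kl}h_{ij|kl}\,[[X_i,X_j],[X_k,X_l]] .
\end{equation}
The last sum runs over the three pairings, and
$s_{12}s_{34}h_{12|34}$ is the value of $\phi$ on the corresponding
commutator. The Jacobi identity and two applications of Eq.~(\ref{adj})
give $s_{12}h_{12|34}[X_3,X_4]=\delta_2G_1-\delta_1G_2$. Evaluating this
with Eqs.~(\ref{rule}) and (\ref{kirch}), we obtain
\begin{align}
12h_{12|34}={}&\beta_{12}(s_{13}+s_{23}-s_{14}-s_{24})
+\beta_{34}(s_{23}+s_{24}-s_{13}-s_{14})\nonumber\\
&+s_{14}\beta_{14}+s_{23}\beta_{23}-s_{13}\beta_{13}-s_{24}\beta_{24}.
\end{align}
The other pairings follow by relabelling. The full-colour octet amplitude
is thus expressed through three singlet partial amplitudes, by the same
formula for all helicities.

\item
Whenever the $(n-1)!$ traces are linearly independent, the colour-summed
singlet rate is at least a constant times $\|S\|^2$. This is so for
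$N\ge n$. It is also so for $N=3$ and $n=4$, where the only relation among
the traces involves products of two traces. In these cases (B) gives
$W_8\le C'(p_T/M)^4\,W_1$ for each spin state, uniformly in $v$. For any
$N$ and $n$, (A) shows that a helicity configuration whose singlet partial
amplitudes vanish identically has no octet amplitude either.

\item
The gluonic amplitudes for photoproduction and for $J/\psi+\gamma$
production are obtained, up to couplings, by setting one $X_i$ equal to
the unit matrix. They too are fixed by the all-gluon singlet amplitudes
$S(w)$. This substitution annihilates $F_1$, so under the conditions of
(B) they are bounded by a constant times $\|S\|$, with no factor
$p_T^2/M^2$. This agrees with the small role expected for gluon
fragmentation in these processes \cite{sridhar}.
\end{enumerate}

To sum up, in the gluonic channels the colour-singlet partial amplitudes
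determine the whole tree amplitude for a heavy-quark pair, at any
multiplicity, transverse momentum and relative velocity. At generic fixed
angles, the dominance of octet gluon fragmentation arises from a single
pole, at $M^2=0$, of a purely kinematic kernel. The result concerns
short-distance amplitudes and places no constraint on the long-distance
matrix elements. Neither of its two restrictions can simply be dropped.
With light quarks, $q\bar q\to Q\bar Q$ has an octet tree amplitude and no
singlet one. At one loop, two on-shell gluons can couple to a spin-one
octet \cite{ly}, although charge conjugation forbids the singlet ${}^3S_1$
state. It would be useful to find the smallest set of further amplitudes
which restores a relation of this kind in those two cases.

\end{document}
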